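\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
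\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Trivial spectrum subspaces of reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be the Lie algebra of a reductive group over a field $\F$ of characteristic zero. A linear subspace $S$ of $\fg$ has trivial spectrum in a module $V$ when the affine space $\id_V+S$ consists of invertible operators. We find the greatest possible dimension for such a subspace, for every $\fg$ and every faithful $V$. For the adjoint module of any central simple Lie algebra other than $\fsl_n(\F)$ with $n\geq 3$, we classify the spaces of that dimension: they are subalgebras, obtained by parabolic induction from Cartan involutions. For an arbitrary faithful module, we give a necessary and sufficient condition for the same classification to hold.

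These results come from a rigidity theorem for linear subspaces of $\fg$, which also describes the largest spaces of triangularizable elements and of diagonalisable elements.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field. By Gerstenhaber's theorem \cite{Gerstenhaber}, the largest linear spaces of nilpotent $n$-by-$n$ matrices have dimension $\binom n2$ and are conjugate to the space of strictly upper-triangular matrices. This result has been extended in two directions.

In the first one, matrices are replaced by a semisimple Lie algebra over an algebraically closed field \cite{MR,DKK}. In the second one, the field is arbitrary and nilpotence is weakened to the absence of nonzero eigenvalues \emph{in $\F$}. This \emph{trivial spectrum} property governs the affine spaces of invertible matrices, and it brings in the arithmetic of $\F$: the real skew-symmetric matrices, for instance, are a new extremal solution. De Seguins Pazzis \cite{dSPunits} has carried the second direction to the simple associative algebras $\Mat_n(\D)$. He found that, for $n\geq 2$ and in characteristic zero, irreducible extremal spaces can exist only when $\D$ is $\F$, a quadratic extension or a quaternion algebra.

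Here we treat the problem that contains both directions. Throughout, $\F$ has characteristic zero, $G$ is a connected reductive group over $\F$, and $\fg$ is its Lie algebra. Modules are finite-dimensional rational representations. Modules, subgroups and parabolic subalgebras are always defined over $\F$, and a module is called faithful when $\fg$ acts faithfully on it.

\begin{Def}
Let $V$ be a faithful module. A linear subspace $S$ of $\fg$ has \textbf{trivial spectrum in $V$} when none of its elements has a nonzero eigenvalue in $\F$ on $V$. It is \textbf{optimal} when no such subspace has larger dimension.

An element of $\fg$ is \textbf{split} when it is triangularizable over $\F$ on $V$, and \textbf{diagonalisable} when it is diagonalisable over $\F$ on $V$. Like nilpotence, these two properties do not depend on $V$.
\end{Def}

We ask for the dimension and the structure of the optimal spaces. No compatibility between $S$ and the Lie bracket is assumed.

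\subsection{The standard spaces}

Take a maximal split torus of $G$, with Lie algebra $\fa$, and a minimal parabolic subalgebra
$$\fp=\fm\oplus\fa\oplus\fn .$$
Here $\fm\oplus\fa$ is the centralizer of $\fa$, $\fm$ is its anisotropic part, and $\fn$ is the nilradical of $\fp$ (by which we mean the Lie algebra of the unipotent radical). We set
$$\kappa(\fg):=\dim\fm+\dim\fn \quad\text{and}\quad \sigma(\fg):=\dim\fa+\dim\fn,$$
so that $\kappa(\fg)+\sigma(\fg)=\dim\fg$. Over $\R$, $\kappa(\fg)$ is the dimension of a maximal compact subgroup. If $\fg=\Mat_n(\D)$ for a division algebra $\D$ of dimension $d$, then $\kappa(\fg)=n(d-1)+d\binom n2$.

For an automorphism $\theta$ of $\fg$ with $\theta^2=\id$, we write $\fg^{\theta}$ and $\fg^{-\theta}$ for the eigenspaces attached to $1$ and $-1$.

\begin{Def}\label{def:Cartan}
Such an automorphism is a \textbf{Cartan involution} when:
\begin{enumerate}[(i)]
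\item $\fa\subseteq\fg^{-\theta}$ and $\fm\subseteq\fg^\theta$ for some maximal split torus;
\item $\fg^\theta$ contains no nonzero split element.
\end{enumerate}
A subspace of $\fg$ is \textbf{standard} when it equals $\fl^\theta\oplus\fu$ for some parabolic subalgebra $\fq=\fl\oplus\fu$, with Levi factor $\fl$ and nilradical $\fu$, and some Cartan involution $\theta$ of $\fl$.
\end{Def}

Over $\R$ these are the usual Cartan involutions; related notions over general fields are studied in \cite{HW}. A standard space is a subalgebra of dimension $\kappa(\fg)$, it has trivial spectrum in every module, and it determines $\fq$ and the involution of $\fq/\fu$ (Proposition \ref{prop:standard}). The two extreme cases are $\fm\oplus\fn$ and $\fg^\theta$. They generalize the strictly upper-triangular and the skew-symmetric matrices.

\subsection{Review of older results}

For complex semisimple Lie algebras, Meshulam and Radwan \cite{MR} bounded the dimension of a nilpotent subspace by $\dim\fn$. Draisma, Kraft and Kuttler \cite{DKK} proved that only the nilradicals of Borel subalgebras reach the bound.

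For $\Mat_n(\F)$ acting on $\F^n$, the bound $\binom n2$ for trivial spectrum subspaces is due to Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank}, and the optimal spaces were classified in \cite{dSPaffine}. For $\Mat_n(\D)$ acting on $\D^n$, both questions are solved in \cite{dSPunits} when $|\F|\geq nd$. In characteristic zero, the outcome can be put as follows: every affine space of units of greatest dimension is equivalent to $I_n+S$ for a standard space $S$. The alternating endomorphisms of a symplectic space, which form a Jordan algebra, are treated in \cite{dSPsymplectic}.

The largest spaces of triangularizable matrices were determined in \cite{dSPtriang}. For the largest spaces of diagonalisable elements of $\Mat_n(\F)$ and $\Mat_n(\D)$, see Theorems 1 and 2 of \cite{dSPdiagsymp} and the references given there.

\subsection{The new results on trivial spectrum subspaces}

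The greatest dimension does not depend on the module.

\begin{theo}\label{theo:dim}
Every linear subspace of $\fg$ with dimension greater than $\kappa(\fg)$ contains a split element that is not nilpotent. Hence, for every faithful module, the optimal trivial spectrum subspaces have dimension $\kappa(\fg)$.
\end{theo}

Our main theorem covers all forms, split or not, of the classical and exceptional simple Lie algebras, with the exception of one family.

\begin{theo}[Classification theorem]\label{theo:adjoint}
Let $\fg$ be a finite-dimensional central simple Lie algebra over $\F$, not isomorphic to $\fsl_n(\F)$ for any $n\geq3$. The optimal trivial spectrum subspaces of $\fg$ for the adjoint module are exactly the standard spaces.
\end{theo}

In particular they are subalgebras, and those that lie in no proper parabolic subalgebra are the fixed algebras of the Cartan involutions. Over $\R$ there are exactly $2^r$ conjugacy classes of optimal spaces, where $r=\dim\fa$.

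\begin{Rem}\label{rem:sln}
The exception is necessary as soon as $\F$ is not quadratically closed. Take $C\in\Mat_2(\F)$ with irreducible characteristic polynomial and nonzero trace, let $x$ be the traceless part of $C\oplus 0_{n-2}$, and let $\fu$ be the nilradical of the parabolic subalgebra of type $(2,1,\dots,1)$. For $n\geq3$, the space $\F x\oplus\fu$ is optimal for the adjoint module of $\fsl_n(\F)$. It is not standard, as $x$ has a nonzero eigenvalue in $\F$ on $\F^n$.
\end{Rem}

We turn to arbitrary modules. The \textbf{rank} of a reductive Lie algebra will mean the number of its simple relative roots, and the rank of a parabolic subalgebra is that of its Levi factor. For a Levi subalgebra $\fl$, with group $L$, we write $\fl=\fc(\fl)\oplus\fl^\circ$. Here $\fc(\fl)$ is the Lie algebra of the largest split central torus of $L$, and $\fl^\circ$ is the common kernel of the differentials of the $\F$-characters of $L$.

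\begin{theo}\label{theo:criterion}
Let $V$ be a faithful module of a connected reductive group $G$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item The optimal trivial spectrum subspaces of $\fg$ for $V$ are exactly the standard spaces.
\item For every Levi subalgebra $\fl$ of rank at most $1$, every optimal trivial spectrum subspace of $\fl$ for $V$ is included in $\fl^\circ$.
\end{enumerate}
\end{theo}

\begin{cor}\label{cor:modules}
These conditions hold in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is split and, for every root $\alpha$, the weights of $V$ that vanish at the coroot $\alpha^\vee$ have common kernel $\F\alpha^\vee$. This includes $\fsl_n(\F)$ acting on $\F^n$, and every faithful module in the split types $F_4$, $E_6$, $E_7$ and $E_8$.
\item $G$ is arbitrary and $V$ includes a certain module that depends only on $G$.
\end{enumerate}
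Thus, for every $G$, the standard spaces are the only subspaces of dimension $\kappa(\fg)$ that have trivial spectrum in all modules.
\end{cor}

Condition (ii) may fail, as it does for $\Mat_2(\R)$ acting on $\R^2$. For such modules we determine the dimension only, and so the classification of linear subspaces in \cite{dSPunits} is not a special case of ours. We do not address positive characteristic.

\begin{Rem}
Definition \ref{def:Cartan} accounts for the composition algebras in \cite{dSPunits}. A Cartan involution of $\Mat_n(\D)$, with $n\geq2$, exchanges opposite root spaces, and $[y,\theta y]\in\fa$ for each root vector $y$. This gives an $\F$-linear bijection $f$ of $\D$ with $f(y)y\in\F$ for all $y$. Polarizing at $1$ gives $f(y)+f(1)y\in\F$, whence $y^2\in\F+\F y$. For general $\fg$, a Cartan involution can exist only if the relative root system, with its multiplicities, is the restricted root system of a symmetric pair, since $\fa$ is then a Cartan subspace of $\fg^{-\theta}$.
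\end{Rem}

\subsection{The new results on spaces of split elements}

Call a Cartan involution $\theta$ of $\fl$ \textbf{hyperbolic} when every element of $\fl^{-\theta}$ is diagonalisable. This is automatic if $\F=\R$ or if $\fl$ has rank $0$.

\begin{theo}\label{theo:split}
Let $G$ be a connected reductive group over $\F$.
\begin{enumerate}[(a)]
\item If $\F$ is not quadratically closed, the greatest dimension for a linear subspace of split elements of $\fg$ is $\sigma(\fg)$. It is reached exactly by the spaces $\fl^{-\theta}\oplus\fu$, where $\fl\oplus\fu$ is parabolic and $\theta$ is a hyperbolic Cartan involution of $\fl$.
\item A linear subspace of diagonalisable elements of $\fg$ has dimension at most $\sigma(\fg)$. Equality holds exactly for the spaces $\fg^{-\theta}$, where $\theta$ is a hyperbolic Cartan involution of $\fg$.
\item Hyperbolic Cartan involutions exist in positive rank only if $\F$ is formally real and Pythagorean.
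\end{enumerate}
\end{theo}

For example, over a number field or a $p$-adic field the extremal spaces in (a) are the conjugates of $\fa\oplus\fn$.

\subsection{The strategy, and the Rigidity Theorem}

The proofs in \cite{dSPunits} rest on evaluating operators at a vector and on Atkinson's theory of spaces of bounded rank. We replace vectors by parabolic subalgebras, and we recover the bracket relations from the way a subspace meets them.

For a parabolic subalgebra $\fq$, we identify the quotient $\fl=\fq/\fu$ with a Levi factor. For a subspace $W$ of $\fg$, we denote by $W_\fq$ the image of $W\cap\fq$ in $\fl$.

\begin{theo}[Rigidity Theorem]\label{theo:rigidity}
Let $P$ be a linear subspace of $\fg$ such that:
\begin{enumerate}
\item[\textup{(R1)}] $\fg=P\oplus\fm\oplus\fn$ for some minimal parabolic subalgebra;
\item[\textup{(R2)}] for every parabolic subalgebra $\fq$ of rank at most $1$, with Levi factor $\fl$, the equality $\dim P_\fq=\sigma(\fl)$ implies $\fc(\fl)\subseteq P_\fq$.
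\end{enumerate}
Then there are a parabolic subalgebra $\fl\oplus\fu$ and an automorphism $\theta$ of $\fl$, with $\theta^2=\id$, that satisfies condition (i) of Definition \ref{def:Cartan} and for which
$$P=\fl^{-\theta}\oplus\fu \quad\text{and}\quad P^\perp=\fl^\theta\oplus\fu .$$
\end{theo}

Orthogonality refers to the trace form of a faithful module. We apply the theorem to $P=S^\perp$ when $S$ has trivial spectrum, and directly to a space of split elements. The use of trace duality to link these two kinds of spaces comes from \cite{dSPdiag}.

\subsection{Structure of the article}

Section \ref{section:basic} collects standard facts. Section \ref{section:dim} proves the dimension bounds. The Rigidity Theorem is proved in Section \ref{section:rigidity}. We derive the results on trivial spectrum subspaces in Section \ref{section:trivial}, and Theorem \ref{theo:split} in Section \ref{section:split}.

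\section{On reductive Lie algebras over $\F$}\label{section:basic}

\subsection{Notation}

We use the structure theory of reductive groups from \cite[\S\S 18, 20, 21]{Borel}. In particular, the $\F$-points of a connected linear algebraic group are Zariski dense in it. A diagonalisable element lies in the Lie algebra of a split torus, namely its algebraic hull.

We fix the trace form $\langle-,-\rangle$ of a faithful module. It is invariant, and nondegenerate on the Lie algebra of each reductive subgroup. For a parabolic subalgebra $\fq=\fl\oplus\fu$ we have $\fq^\perp=\fu$, and $\fl^\circ$ is the orthogonal complement of $\fc(\fl)$ in $\fl$. It follows that, in $\fl$,
\begin{equation}\label{eq:duality}
(W^\perp)_\fq=(W_\fq)^\perp .
\end{equation}
An element of $\fq$ and its component in $\fl$ have the same eigenvalues in every module. Also, $\kappa(\fg)=\kappa(\fl)+\dim\fu$ and $\sigma(\fg)=\sigma(\fl)+\dim\fu$.

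Let $\Phi\subseteq\fa^*$ be the relative root system, which may be non-reduced. We write $\fg_\beta$ for the root spaces, $\fg_0=\fm\oplus\fa$, and $\fn^-$ for the sum of the negative root spaces. The component of $x\in\fg$ in $\fg_\beta$ is $x_\beta$. The coroot $\beta^\vee$ is the element of $\fa$ that is orthogonal to $\Ker\beta$ and satisfies $\beta(\beta^\vee)=2$. An element of $\fa$ is \textbf{regular} when no root vanishes at it.

For $j\geq1$, let $\fg^j$ be the sum of the root spaces of height at least $j$, and set $\fg^0=\fp$. The spaces $\fg^j$, $\fm\oplus\fn$ and $\fa\oplus\fn=(\fm\oplus\fn)^\perp$ depend on $\fp$ only.

\subsection{Three lemmas}

A reductive group is anisotropic when it includes no nontrivial split torus.

\begin{lemma}\label{lemma:anisotropic}
Let $K$ be an anisotropic connected reductive group and $x\in\operatorname{Lie}(K)$. Then $x$ is semisimple and has no nonzero eigenvalue in $\F$ in any $K$-module. In particular, $x$ is split only if $x=0$.
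\end{lemma}

\begin{proof}
By the Jacobson--Morozov theorem, a nonzero nilpotent element would produce a nontrivial split torus. So $x$ is semisimple, and it is tangent to a torus $T$ of $K$. An eigenvalue of $x$ has the form $d\chi(x)$ for a character $\chi$ of $T$ over $\overline\F$. If it lies in $\F$, it is the same for all the Galois conjugates of $\chi$. The sum of these conjugates is an $\F$-character, hence zero, and so $d\chi(x)=0$.
\end{proof}

The lemma applies to $\fm$. Therefore the split elements of $\fp$ are those of $\fa\oplus\fn$.

\begin{lemma}\label{lemma:sl2}
Let $\beta\in\Phi$ and $y\in\fg_\beta\smallsetminus\{0\}$.
\begin{enumerate}[(a)]
\item There is $y^\sharp\in\fg_{-\beta}$ with $[y,y^\sharp]=\beta^\vee$. Moreover $[\fg_\beta,\fg_{-\beta}]\cap\fa=\F\beta^\vee$.
\item Let $\mu\in\Phi\cup\{0\}$. If $\mu(\beta^\vee)\leq-k<0$, then $(\ad y)^k$ is injective on $\fg_\mu$. If $\mu(\beta^\vee)\geq-1$, then $[y,\fg_\mu]=\fg_{\mu+\beta}$.
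\item One has $\fg_\beta=\F y+[\fm,y]$. If $\dim\fg_\beta=1$, then $2\beta\notin\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobson--Morozov theorem gives $f$ with $[[y,f],y]=2y$, and we may replace $f$ by $f_{-\beta}$. By Morozov's lemma \cite[VIII, \S 11]{Bourbaki}, $h:=[y,f]\in\fg_0$ is the middle term of an $\fsl_2$-triple $(y,h,f')$, and we may replace $f'$ by $f'_{-\beta}$. As $h$ is split, it lies in $\fa$. By invariance of the form, $[\fg_\beta,\fg_{-\beta}]$ is orthogonal to $\Ker\beta$. This proves (a). Point (b) is $\fsl_2$-theory in the module $\bigoplus_k\fg_{\mu+k\beta}$. Point (c) follows by taking $\mu=0$ and $\mu=\beta$.
\end{proof}

\begin{lemma}\label{lemma:conj}
Let $j\geq1$, $\nu\in\fg^j$ and $\lambda\in\fa$. If no root of height at least $j$ vanishes at $\lambda$, then $\lambda+\nu$ is conjugate to $\lambda$ under $\exp(\ad\fg^j)$.
\end{lemma}

\begin{proof}
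Write $\nu=[\lambda,w]$ with $w\in\fg^j$. Then $e^{\ad w}(\lambda+\nu)\in\lambda+\fg^{j+1}$, and we iterate.
\end{proof}

\subsection{Properties of the standard spaces}

\begin{prop}\label{prop:standard}
\begin{enumerate}[(a)]
\item If $\theta$ satisfies condition (i) of Definition \ref{def:Cartan}, then $\fg^\theta$ has dimension $\kappa(\fg)$ and is the Lie algebra of a connected reductive subgroup $K$. Condition (ii) holds if and only if $K$ is anisotropic.
\item A standard space has dimension $\kappa(\fg)$ and trivial spectrum in every module. It determines $\fq$ and the involution of $\fq/\fu$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The dimension follows from $\theta(\fg_\beta)=\fg_{-\beta}$. The center of $\fg$ is the sum of $\fc(\fg)\subseteq\fa$ and of the Lie algebra $\mathfrak t\subseteq\fm$ of an anisotropic torus. Hence $\fg^\theta=\mathfrak t\oplus[\fg,\fg]^\theta$, and the fixed algebra of an involution of a semisimple Lie algebra belongs to a reductive subgroup. The last assertion follows from Lemma \ref{lemma:anisotropic}.

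(b) The first sentence follows from (a) and Lemma \ref{lemma:anisotropic}. The nilpotent elements of $\fl^\theta\oplus\fu$ form $\fu$, and $\fq=\fu^\perp$. Finally, $\theta$ is prescribed on the center of $\fl$, and on $[\fl,\fl]$ it is determined by its fixed space because it preserves the Killing form.
\end{proof}

\section{The greatest possible dimension}\label{section:dim}

\subsection{The Tangent Space Lemma for parabolic subalgebras}

The next lemma adapts the Tangent Space Lemma of \cite{dSPunits}, which goes back to Flanders \cite{Flanders}. It plays the role that degeneration to a Borel-stable subspace plays in \cite{DKK}.

\begin{lemma}\label{lemma:tangent}
Let $W$ be a linear subspace of $\fg$. There is a minimal parabolic subalgebra $\fp$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $W\cap\fn=\{0\}$;
\item for some simple root $\gamma$, the space $W$ contains elements
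$$x\in\fn,\quad h\in\gamma^\vee+\fn,\quad y\in\fg_{-\gamma}+\fp \qquad\text{with } \langle x,y\rangle\neq0 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\geq0$, the function $g\mapsto\dim(W\cap\Ad(g)\fg^j)$ is minimal on a dense open subset of $G$. Since $G(\F)$ is dense, we can choose $\fp$ so that all these functions are minimal at $g=1$. Let $z\in\fn^-$. The map $w\in W\mapsto e^{-t\ad z}w\in\fg/\fg^j$ has its greatest rank at $t=0$. So every $w\in W\cap\fg^j$ is the value at $0$ of a rational curve $w(t)$ in $W$ with $e^{-t\ad z}w(t)\in\fg^j$. Differentiating gives $w'(0)-[z,w]\in\fg^j$. Therefore
\begin{equation}\label{eq:tangent}
[\fn^-,W\cap\fg^j]\subseteq W+\fg^j\qquad(j\geq0).
\end{equation}

Assume that $W\cap\fn\neq\{0\}$. Take $j\geq1$ minimal such that $W$ contains some $x\in\fg^j\smallsetminus\fg^{j+1}$. The algebra $\fn^-$ is generated in height $-1$, and the form pairs heights $j$ and $-j$ perfectly. So if $j\geq2$, some $z$ of height $-1$ satisfies $[z,x]\in\fg^{j-1}\smallsetminus\fg^j$, and \eqref{eq:tangent} contradicts the choice of $j$.

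Hence $x_\gamma\neq0$ for a simple root $\gamma$. Set $f:=(x_\gamma)^\sharp$. Then $[x,f]\in\gamma^\vee+\fn$, and \eqref{eq:tangent} gives $h\in W\cap(\gamma^\vee+\fn)$. Next $[h,f]\in-2f+\fp$, and \eqref{eq:tangent} gives $y\in W\cap(-2f+\fp)$. Finally $\langle x,y\rangle=-2\langle x_\gamma,f\rangle=-\langle\gamma^\vee,\gamma^\vee\rangle\neq0$.
\end{proof}

\subsection{The two bounds}

\begin{prop}\label{prop:bounds}
Let $W$ be a linear subspace of $\fg$.
\begin{enumerate}[(a)]
\item If every split element of $W$ is nilpotent, then $W\cap(\fa\oplus\fn)=\{0\}$ for some $\fp$. Hence $\dim W\leq\kappa(\fg)$.
\item If every element of $W$ is split and $\F$ is not quadratically closed, then $W\cap(\fm\oplus\fn)=\{0\}$ for some $\fp$. Hence $\dim W\leq\sigma(\fg)$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases the intersection equals $W\cap\fn$, so it suffices to rule out case (b) of Lemma \ref{lemma:tangent}. For (a), note that $h$ is split and not nilpotent.

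For (b), let $\fl\oplus\fu\supseteq\fp$ be the parabolic subalgebra of rank $1$ attached to $\gamma$. Let $\bar x$ and $\bar y$ be the projections of $x$ and $y$ in $\fl^\circ$. The semisimple part of a split element $w$ of $\fl^\circ$ is conjugate to an element of $\F\gamma^\vee$, so $\langle w,w\rangle/\langle\gamma^\vee,\gamma^\vee\rangle$ is a square. Yet for the split elements $w=\bar y+c\bar x$, with $c\in\F$, the scalar $\langle w,w\rangle=\langle\bar y,\bar y\rangle+2c\langle x,y\rangle$ takes every value in $\F$. This is a contradiction.
\end{proof}

Since $\fm\oplus\fn$ has trivial spectrum in every module, point (a) proves Theorem \ref{theo:dim}.

\section{Proof of the Rigidity Theorem}\label{section:rigidity}

\subsection{Setup}

Let $P$ satisfy (R1) and (R2), and set $S:=P^\perp$. Both conditions are invariant under conjugation. A minimal parabolic subalgebra $\fp$ is called \textbf{transverse} when $\fg=P\oplus\fm\oplus\fn$, or equivalently $\fg=S\oplus\fa\oplus\fn$.

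Let $\fp$ be transverse, and let $\fq=\fl\oplus\fu$ be a parabolic subalgebra that includes $\fp$. Then $\fq=(P\cap\fq)\oplus\fm\oplus\fn$, so $\fp/\fu$ is transverse for $P_\fq$. Moreover $(P_\fq)_{\fq'/\fu}=P_{\fq'}$ for every parabolic $\fq'\subseteq\fq$. Thus $P_\fq$ satisfies (R1) and (R2) in $\fl$.

For $w\in\fa\oplus\fn^-$, let $\psi(w)$ be the element of $P$ congruent to $w$ modulo $\fm\oplus\fn$. Condition (R2) for $\fq=\fp$ shows that
$$P\cap\fp=\psi(\fa),\qquad \psi(\lambda)=\lambda+\nu(\lambda),$$
for a linear map $\nu:\fa\to\fn$.

We now move $\fp$. Let $z\in\fn^-$ and $Z:=\ad z$. The subalgebra $e^{tZ}\fp$ is transverse for $t=0$, hence for all but finitely many $t\in\F$. Applying the above to $e^{-tZ}P$, we get linear maps $\nu_t:\fa\to\fn$, rational in $t$ and with $\nu_0=\nu$, such that
$$h_\lambda(t):=e^{tZ}\bigl(\lambda+\nu_t(\lambda)\bigr)\in P .$$
We denote by dots the derivatives of $\nu_t$ at $0$. The following vectors belong to $P$:
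\begin{align}
h'_\lambda(0)&=Z\psi(\lambda)+\dot\nu(\lambda),\label{eq:d1}\\
h''_\lambda(0)&=Z^2\psi(\lambda)+2Z\dot\nu(\lambda)+\ddot\nu(\lambda),\label{eq:d2}\\
h'''_\lambda(0)&=Z^3\psi(\lambda)+3Z^2\dot\nu(\lambda)+3Z\ddot\nu(\lambda)+\dddot\nu(\lambda).\label{eq:d3}
\end{align}

We say that $P$ is \textbf{normalized} when it contains a regular element of $\fa$. By Lemma \ref{lemma:conj}, this can be achieved by a conjugation under $\exp(\ad\fn)$.

\begin{claim}\label{claim:m}
If $P$ is normalized, then $P\subseteq\fn^-\oplus\fa\oplus\fn$ and $[\fm,\nu(\fa)]=\{0\}$.
\end{claim}

\begin{proof}
Let $\lambda_0\in P\cap\fa$ be regular. By \eqref{eq:d1}, $P$ meets $[z,\lambda_0]+\fn$ for all $z\in\fn^-$. As $[\fn^-,\lambda_0]=\fn^-$, the first assertion follows. Hence $\fm\subseteq S$, and $S\cap\fp=\fm$ by transversality.

Let $\lambda\in\fa$ be regular, and take $g\in\exp(\ad\fn)$ with $g\psi(\lambda)=\lambda$. Then $gP$ is normalized, so $g(S\cap\fp)=\fm$, which commutes with $\lambda$. Thus $S\cap\fp=\fm$ commutes with $\psi(\lambda)$, and hence with $\nu(\lambda)$. The regular elements span $\fa$.
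\end{proof}

The heart of the proof is the following statement.

\begin{prop}\label{prop:commutative}
For every transverse $\fp$, the elements of $P\cap\fp$ commute.
\end{prop}

We prove it by induction on the rank of $\fg$, in the next three subsections. In rank at most $1$, condition (R2) for $\fq=\fg$ gives $\fc(\fg)\subseteq P$. This central subspace has codimension at most $1$ in $P\cap\fp$, and we are done.

\subsection{The lowest component of a commutator}

Assume that the rank is at least $2$ and that the proposition fails. Let $H\geq1$ be the greatest integer such that $[P\cap\fp,P\cap\fp]\subseteq\fg^H$ for \emph{every} transverse $\fp$, the filtration being the one attached to $\fp$. Then, along each of the above curves,
\begin{equation}\label{eq:comm}
c_t(\lambda,\mu):=[\lambda+\nu_t(\lambda),\,\mu+\nu_t(\mu)]\in\fg^H\qquad(\lambda,\mu\in\fa).
\end{equation}
Fix a transverse $\fp$ for which the commutators do not all lie in $\fg^{H+1}$, and normalize $P$. Taking a regular $\lambda\in P\cap\fa$ in \eqref{eq:comm} gives
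\begin{equation}\label{eq:nuH}
\nu(\fa)\subseteq\fg^H .
\end{equation}
For a root $\beta$ of height $H$, write $\nu_\beta(\lambda):=\nu(\lambda)_\beta$. Then
$$c_0(\lambda,\mu)_\beta=\beta(\lambda)\,\nu_\beta(\mu)-\beta(\mu)\,\nu_\beta(\lambda).$$
We fix $\beta$ so that this is not identically zero, and we record two facts.
\begin{itemize}
\item By Claim \ref{claim:m}, $\fg_\beta$ contains a nonzero vector that commutes with $\fm$. So $\dim\fg_\beta=1$ by Lemma \ref{lemma:sl2}(c). We regard $\nu_\beta$ as a linear form on $\fa$; \emph{it is not a multiple of $\beta$.}
\item By induction, applied to $P_\fq$, the commutators lie in the nilradical of every proper parabolic subalgebra $\fq\supseteq\fp$. So \emph{every simple root occurs in $\beta$.} In particular $\Phi$ is irreducible.
\end{itemize}

\begin{claim}\label{claim:rank2}
The rank of $\fg$ is $2$.
\end{claim}

\begin{proof}
Let $\delta$ be a positive root with $\hgt\delta<H$ and $\beta(\delta^\vee)>0$. Take $z\in\fg_{-\delta}\smallsetminus\{0\}$ and $\lambda,\mu$ in $\Ker\delta$. By \eqref{eq:d1} and \eqref{eq:nuH}, the vectors $h'_\lambda(0)$ and $h'_\mu(0)$ lie in $P\cap\fn=\{0\}$. So the derivative of $[h_\lambda(t),h_\mu(t)]=e^{tZ}c_t(\lambda,\mu)$ vanishes at $0$, and \eqref{eq:comm} yields $Zc_0(\lambda,\mu)\in\fg^H$. The component of weight $\beta-\delta$ of this vector is therefore zero. As $Z$ is injective on $\fg_\beta$, we get $c_0(\lambda,\mu)_\beta=0$. Thus $\beta$ and $\nu_\beta$ are linearly dependent on $\Ker\delta$, that is,
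\begin{equation}\label{eq:plane}
\delta\in\F\beta+\F\nu_\beta .
\end{equation}

Suppose that the rank is at least $3$. Choose a simple root $\gamma$ with $\beta(\gamma^\vee)>0$. The root $s_\gamma\beta$ is positive, so $(s_\gamma\beta)(\alpha^\vee)>0$ for some simple root $\alpha$, and $\alpha\neq\gamma$. The positive root $s_\gamma\alpha$ has positive scalar product with $\beta$, so $\beta-s_\gamma\alpha$ is a root. This root is positive, because a third simple root occurs in $\beta$. Hence \eqref{eq:plane} holds for $\delta=\gamma$ and for $\delta=s_\gamma\alpha$. But $\beta$, $\gamma$ and $s_\gamma\alpha$ are linearly independent, a contradiction.
\end{proof}

\subsection{The second derivative in rank $2$}

Name the simple roots $\alpha$ and $\gamma$, with $\gamma$ at least as long as $\alpha$. Then $\alpha(\gamma^\vee)=-1$, and neither $2\gamma$ nor $\alpha+2\gamma$ is a root. The table lists all the possibilities for $\beta$, and attaches a positive root $\delta$ to each.
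$$\begin{array}{c|c|c|c|c}
\Phi & \beta & \delta & \beta(\delta^\vee) & \beta-2\delta\\ \hline
\text{any} & \gamma+\alpha & \gamma & 1 & \text{not a root}\\
B_2,\ BC_2 & \gamma+2\alpha & \alpha & 2 & \gamma\\
BC_2 & 2\gamma+2\alpha & \gamma & 2 & 2\alpha\\
G_2 & \gamma+2\alpha & \alpha & 1 & \gamma\\
G_2 & \gamma+3\alpha & \alpha & 3 & \gamma+\alpha\\
G_2 & 2\gamma+3\alpha & \gamma+\alpha & 3 & \alpha
\end{array}$$
In each row $2\hgt\delta\leq H$. The positive roots proportional to $\delta$ are $\delta$ and possibly $2\delta$, and they have height less than $H$.

Choose $\lambda\in\Ker\delta$ at which only the roots proportional to $\delta$ vanish. By Lemma \ref{lemma:conj}, a conjugation under $\exp(\ad\fg^H)$ lets us assume that $\lambda\in P$. The space $P$ may no longer be normalized. However, \eqref{eq:nuH} still holds and the commutators are unchanged modulo $\fg^{H+1}$, so $\nu_\beta$ is still not a multiple of $\beta$.

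Let $z\in\fg_{-\delta}\smallsetminus\{0\}$ and $\mu\in\fa$. Since $e^{tZ}\lambda=\lambda\in P$, we have $\nu_t(\lambda)=0$. Now \eqref{eq:comm} reads $[\lambda,\nu_t(\mu)]\in\fg^H$, whence
\begin{equation}\label{eq:nut}
\nu_t(\mu)\in\fg_\delta+\fg_{2\delta}+\fg^H .
\end{equation}
We have $Z^2\mu=0$, and all the other terms of \eqref{eq:d2} have nonnegative height. Therefore
\begin{equation}\label{eq:second}
Z^2\nu(\mu)+2Z\dot\nu(\mu)+\ddot\nu(\mu)\in P\cap\fp\subseteq\fa+\fg^H .
\end{equation}

\begin{claim}\label{claim:sum}
One has $\beta=\alpha+\gamma$.
\end{claim}

\begin{proof}
Otherwise $\beta-2\delta$ is a positive root of height less than $H$. By \eqref{eq:nut}, the component of that weight in \eqref{eq:second} is $Z^2\nu_\beta(\mu)$, which must vanish for all $\mu$. Since $\nu_\beta\neq0$, the map $Z^2$ vanishes on the line $\fg_\beta$. If $\beta(\delta^\vee)\geq2$, this contradicts Lemma \ref{lemma:sl2}(b). In the remaining row it forces $Z^3$ to vanish on $\fg_{\gamma+3\alpha}$, against the same lemma.
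\end{proof}

\subsection{The sum of the two simple roots}

We now have $H=2$ and $\delta=\gamma$. So far, (R2) has been used only for parabolic subalgebras that include a transverse one. That is not enough: the orthogonal complement of a root subalgebra $\fsl_2(\F)$ in $\fsl_3(\F)$ passes all those tests. We need one more parabolic subalgebra.

\begin{claim}\label{claim:components}
\begin{enumerate}[(a)]
\item For $z\in\fg_{-\gamma}$, one has $\psi(z)\in z+\fn$ and $\psi(z)_\beta=0$.
\item For $w\in\fa\oplus\fg_{-\beta}$, one has $\psi(w)\in w+\fn$ and $\psi(w)_\gamma=0$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $z\neq0$, and take $\mu\in\fa$ with $\gamma(\mu)=1$. Recall that $\beta+\gamma=\alpha+2\gamma$ is not a root. By \eqref{eq:nut}, the component of weight $\alpha$ in \eqref{eq:second} is $2Z(\dot\nu(\mu)_\beta)$. It vanishes, and $Z$ is injective on $\fg_\beta$, so $\dot\nu(\mu)_\beta=0$. By \eqref{eq:d1}, the vector $z+Z\nu(\mu)+\dot\nu(\mu)$ belongs to $P$. It lies in $z+\fn$ and has no component in $\fg_\beta$.

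(b) For $w\in\fa$ this is \eqref{eq:nuH}. Let $z\in\fg_{-\beta}$, and consider the curve it defines. Since $\gamma(\lambda)=0$, the component of weight $\gamma$ in \eqref{eq:comm} shows that $\nu_t(\lambda)_\gamma=0$. By \eqref{eq:d1}, $P$ contains $\beta(\lambda)z+\dot\nu(\lambda)$, and $\beta(\lambda)\neq0$.
\end{proof}

Apply $s_\gamma$ to the parabolic subalgebra of rank $1$ that includes $\fp$ and is attached to $\alpha$. We have $s_\gamma\alpha=\beta$, and $2\beta\notin\Phi$ because $\dim\fg_\beta=1$. So we obtain $\fq=\fl\oplus\fu$ with
$$\fl=\fg_{-\beta}\oplus\fg_0\oplus\fg_\beta,\qquad \fu=\fg_{-\gamma}\oplus\bigoplus_{\varepsilon>0,\ \varepsilon\neq\beta,\gamma}\fg_\varepsilon,\qquad \fc(\fl)=\Ker\beta .$$
Set $E:=\{z\in\fg_{-\gamma}:\psi(z)_\gamma=0\}$. By Claim \ref{claim:components},
$$P\cap\fq=\psi(\fa\oplus\fg_{-\beta})\oplus\psi(E)\quad\text{and}\quad\psi(E)\subseteq\fu .$$
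Hence $P_\fq$ is the projection of $\psi(\fa\oplus\fg_{-\beta})$ in $\fl$. It is a graph over $\fa\oplus\fg_{-\beta}$, so it has dimension $\sigma(\fl)$, and its element above $\mu\in\fa$ is $\mu+\nu(\mu)_\beta$. By (R2) it includes $\Ker\beta$. Thus $\nu_\beta$ vanishes on $\Ker\beta$, and so is a multiple of $\beta$. This contradiction completes the proof of Proposition \ref{prop:commutative}.

\subsection{Splitting along the roots}

Fix a transverse $\fp$ and normalize $P$. By Proposition \ref{prop:commutative}, we have $\nu=0$. By Claim \ref{claim:m}, there is a linear map $\varphi:\fn^-\to\fn$ such that
\begin{equation}\label{eq:P}
P=\fa\oplus\{y+\varphi(y)\mid y\in\fn^-\}.
\end{equation}
Formula \eqref{eq:d1} then gives $\dot\nu(\lambda)=\varphi([z,\lambda])$.

\begin{claim}\label{claim:diagonal}
For every positive root $\beta$ and every $y\in\fg_{-\beta}$, one has $\varphi(y)\in\fg_\beta$ and $[y,\varphi(y)]\in\F\beta^\vee$.
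\end{claim}

\begin{proof}
The commutators $c_t(\lambda,\mu)$ now vanish identically. Differentiating them gives $[\lambda,\dot\nu(\mu)]=[\mu,\dot\nu(\lambda)]$. For $z\in\fg_{-\beta}$ and a positive root $\varepsilon$, this reads
$$\bigl(\varepsilon(\lambda)\beta(\mu)-\varepsilon(\mu)\beta(\lambda)\bigr)\,\varphi(z)_\varepsilon=0 .$$
So $\varphi(z)$ involves only roots proportional to $\beta$.

Let $\delta$ be an indivisible positive root. Write $\varphi_1$ and $\varphi_2$ for the components of $\varphi$ in $\fg_\delta$ and $\fg_{2\delta}$, and take $\lambda\in\fa$ with $\delta(\lambda)=1$. Recall that the component of weight $0$ of an element of $P$ lies in $\fa$.

First let $z=z_1\in\fg_{-\delta}\smallsetminus\{0\}$. Then $h''_\lambda(0)=2Z\varphi(z_1)+\ddot\nu(\lambda)$ lies in $P\cap\fp=\fa$, whence
$$[z_1,\varphi_1(z_1)]\in\fa\quad\text{and}\quad\ddot\nu(\lambda)=-2Z\varphi_2(z_1).$$
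By \eqref{eq:d3}, the component of weight $0$ of $h'''_\lambda(0)$ is $-3Z^2\varphi_2(z_1)$. It lies in $\fa$, on which $Z^2$ vanishes. As $Z^4$ is injective on $\fg_{2\delta}$, we obtain $\varphi_2(z_1)=0$.

Next let $z=z_1+z_2$, with $z_j\in\fg_{-j\delta}$. Here $Z\lambda=z_1+2z_2$ and $Z^2\lambda=0$. The component of weight $0$ in \eqref{eq:d2} gives
$$[z_1,\varphi_1(z_1)]+2[z_1,\varphi_1(z_2)]+2[z_2,\varphi_2(z_2)]\in\fa .$$
By homogeneity each of the three terms lies in $\fa$, and hence in $\F\delta^\vee$. If $\varphi_1(z_2)\neq0$, then $\ad\varphi_1(z_2)$ embeds $\fg_{-\delta}$ into $\F\delta^\vee$. By Lemma \ref{lemma:sl2}(c) this gives $2\delta\notin\Phi$ and $z_2=0$, which is absurd. So $\varphi_1(z_2)=0$.
\end{proof}

\begin{claim}\label{claim:symmetric}
The map $\varphi$ commutes with $\ad\fm$, and $\langle\varphi(y),y'\rangle=\langle y,\varphi(y')\rangle$ for all $y,y'$ in $\fn^-$.
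\end{claim}

\begin{proof}
Fix a positive root $\beta$ and $y_0\in\fg_{-\beta}\smallsetminus\{0\}$. Let $\mathcal E$ be the space of the linear maps $f:\fg_{-\beta}\to\fg_\beta$ such that $[y,f(y)]\in\F\beta^\vee$ for all $y$. Since $\ad y_0$ is injective on $\fg_\beta$, each $f\in\mathcal E$ maps $y_0$ into $\F y_0^\sharp$.

Suppose that $f(y_0)=0$. Polarizing gives $[y_0,f(y)]\in\F\beta^\vee$, so $f(y)\in\F y_0^\sharp$ for all $y$. If $f(y)\neq0$, then $[y,y_0^\sharp]\in\F\beta^\vee$. As $\ad y_0^\sharp$ is injective on $\fg_{-\beta}$, this gives $y\in\F y_0$, a contradiction. Hence $f=0$, and so $\dim\mathcal E\leq1$.

The space $\mathcal E$ is a module for the anisotropic group with Lie algebra $\fm$. By Lemma \ref{lemma:anisotropic}, $\fm$ acts trivially on it, which is the first assertion. For $x\in\fm$ and $y\in\fg_{-\beta}$, we deduce that
$$\langle\varphi(y),[x,y]\rangle=\langle x,[y,\varphi(y)]\rangle=0\quad\text{and}\quad\langle y,\varphi([x,y])\rangle=\langle x,[\varphi(y),y]\rangle=0 .$$
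Since $\fg_{-\beta}=\F y+[\fm,y]$ for $y\neq0$, the symmetry holds on $\fg_{-\beta}$. For vectors in distinct root spaces, both sides are zero.
\end{proof}

\subsection{Completing the proof}

By Claim \ref{claim:symmetric} and a dimension count,
\begin{equation}\label{eq:S}
S=\fm\oplus\{y-\varphi(y)\mid y\in\fn^-\}.
\end{equation}
For $\lambda\in\fa$ and $y\in\fg_{-\beta}$, we have $[\lambda,y\pm\varphi(y)]=-\beta(\lambda)(y\mp\varphi(y))$. So the linear subspace
$$\{h\in P:\ [h,S]\subseteq P\ \text{ and }\ [h,P]\subseteq S\}$$
includes $P\cap\fp$, and this holds for every transverse $\fp$. It therefore contains the curves $h_\lambda(t)$ and their derivatives at $0$, which together with $\fa$ span $P$. Hence
$$[P,S]\subseteq P,\qquad [P,P]\subseteq S,\qquad [S,S]\subseteq S,$$
where the last inclusion follows from the first by invariance of the form.

Thus $\fq:=S+P$ is a subalgebra. By \eqref{eq:P} and \eqref{eq:S} it includes $\fm\oplus\fa\oplus\fn^-$, so it is parabolic, with nilradical $\fu=\fq^\perp=S\cap P$. We have $\fq/\fu=(S/\fu)\oplus(P/\fu)$, and the map $\theta$ that equals $\id$ on the first summand and $-\id$ on the second is an automorphism. As $\fm\subseteq S$ and $\fa\subseteq P$, it satisfies condition (i) of Definition \ref{def:Cartan}. Theorem \ref{theo:rigidity} is proved.

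\section{Optimal trivial spectrum subspaces}\label{section:trivial}

\subsection{Proof of Theorem \ref{theo:criterion}}

Assume (ii), let $S$ be optimal, and set $P:=S^\perp$. By Proposition \ref{prop:bounds}(a) we have $\fg=S\oplus\fa\oplus\fn$ for some $\fp$, which is (R1). Let $\fq$ have rank at most $1$, with $\dim P_\fq=\sigma(\fl)$. By \eqref{eq:duality}, $S_\fq$ has dimension $\kappa(\fl)$. It has trivial spectrum in $V$, so $S_\fq\subseteq\fl^\circ$, that is, $\fc(\fl)\subseteq P_\fq$. This is (R2).

The Rigidity Theorem gives $S=\fl^\theta\oplus\fu$. The reductive group with Lie algebra $\fl^\theta$ is anisotropic, since a nontrivial split torus would produce a nonzero eigenvalue in $\F$ on $V$. By Proposition \ref{prop:standard}(a), $S$ is standard. Standard spaces are optimal by Proposition \ref{prop:standard}(b), and (i) follows.

Conversely, let $S_0$ be an optimal subspace of a Levi subalgebra $\fl$, and suppose that $d\chi(x)\neq0$ for some $x\in S_0$ and some $\F$-character $\chi$ of $L$. The restriction map $\F[G]\to\F[L]$ is onto, so $\chi$ occurs as an $L$-subquotient of some $G$-module. In that module $x$ has the eigenvalue $d\chi(x)$. Hence the optimal space $S_0\oplus\fu$ is not standard. \qed

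\subsection{Proof of Corollary \ref{cor:modules}}

For (b), choose a basis of $\F$-characters for each of the finitely many standard Levi subgroups. Take a faithful module in which all these characters occur as subquotients. Condition (ii) holds for every module that includes it.

For (a), there is nothing to prove in rank $0$, as $\fm=\{0\}$. A Levi subalgebra of rank $1$ has the form $\Ker\alpha\oplus\fsl_2(\F)$. Let $x=\lambda+x'$ be an element of it with no nonzero eigenvalue in $\F$, and let $\mu$ be a weight of $V$ with $\mu(\alpha^\vee)=0$. The $\fsl_2$-module $\bigoplus_kV_{\mu+k\alpha}$ has the weight zero, so every element of $\fsl_2(\F)$ is singular on it. Hence $\mu(\lambda)$ is an eigenvalue of $x$, and must vanish. Therefore $\lambda\in\F\alpha^\vee\cap\Ker\alpha=\{0\}$, which proves (ii).

The assumption on the weights is clear for $\fsl_n(\F)$ on $\F^n$. In types $F_4$, $E_6$, $E_7$ and $E_8$, the weights of a faithful module include all the short roots (all the roots, in type $E$) or the orbit of a minuscule weight. In either case some nonzero weight is orthogonal to $\alpha$. The roots orthogonal to $\alpha$ form an irreducible system of corank $1$, of type $B_3$ or $C_3$, $A_5$, $D_6$ and $E_7$ respectively. So the orbit of that weight under the corresponding Weyl group spans the hyperplane orthogonal to $\alpha$. \qed

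\subsection{The Centralizer Lemma}

We now prove Theorem \ref{theo:adjoint} by checking condition (ii) of Theorem \ref{theo:criterion}. Let $G$ be the adjoint group of $\fg$. The anisotropic case is trivial, so we assume that $\fa\neq\{0\}$. Then $\Phi$ is irreducible. Its roots of greatest length, which we call \textbf{long}, span $\fa^*$ and are conjugate to the highest root under the Weyl group.

\begin{lemma}[Centralizer Lemma]\label{lemma:centralizer}
Let $\beta$ be a long root. Then $\fm$ is spanned by the centralizers $\fm_v$ in $\fm$ of the nonzero vectors $v\in\fg_\beta$.
\end{lemma}

\begin{proof}
We may take $\beta$ to be the highest root. The $\fg$-module $\fg$ is absolutely irreducible, so its $\fn$-invariants form an absolutely irreducible $\fg_0$-module. This module includes $\fg_\beta$, and hence equals it.

The span of the $\fm_v$ is stable under the $\F$-points of the connected group with Lie algebra $\fm$, so it is an ideal of $\fm$. Its orthogonal complement $J$ in $\fm$ is also an ideal, and we must show that $J=\{0\}$.

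Fix $v\in\fg_\beta\smallsetminus\{0\}$. By Lemma \ref{lemma:anisotropic}, the centralizer of $v$ in $\fg_0$ is $\Ker\beta\oplus\fm_v$. Its orthogonal complement in $\fg_0$ is $[v,\fg_{-\beta}]$, which therefore includes $J$. For the triple $(v,\beta^\vee,v^\sharp)$, the space $\fg_{-\beta}\oplus\fg_0\oplus\fg_\beta$ is a sum of trivial and adjoint $\fsl_2$-modules. So the automorphism $e^{\ad v}e^{-\ad v^\sharp}e^{\ad v}$ acts as $-\id$ on $[v,\fg_{-\beta}]$. It acts as $-\id$ on $J$ and as $\id$ on $[J,J]\subseteq J$, whence $J$ is abelian.

An abelian ideal of $\fm$ is central in $\fg_0$. By Schur's lemma, $J$ acts on $\fg_\beta$ by scalars in $\F$, and these vanish by Lemma \ref{lemma:anisotropic}. Thus $J\subseteq[v,\fg_{-\beta}]\cap\Ker(\ad v)$, which is zero because $(\ad v)^2$ is injective on $\fg_{-\beta}$.
\end{proof}

\subsection{Levi subalgebras of rank $0$}\label{section:rank0}

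Let $S$ be an optimal subspace of $\fm\oplus\fa$ for the module $\fg$. Since $S\cap\fa=\{0\}$, it is the graph of a linear map $\chi:\fm\to\fa$. Let $\beta$ be long, $v\in\fg_\beta\smallsetminus\{0\}$ and $x\in\fm_v$. Then $v$ is an eigenvector of $x+\chi(x)$ for the eigenvalue $\beta(\chi(x))$, which must be zero. By the Centralizer Lemma, $\beta\circ\chi=0$ for all long $\beta$. Hence $S=\fm$.

\subsection{Levi subalgebras of rank $1$}

Let $\fl$ have rank $1$, and let $S$ be an optimal subspace of $\fl$ for the module $\fg$. We may assume that $\fg$ has rank at least $2$, as otherwise $\fl=\fl^\circ$. Since $S\cap\fc(\fl)=\{0\}$, we can write
$$S=\{x+\chi(x)\mid x\in S'\}$$
for a subspace $S'$ of $\fl^\circ$ and a linear map $\chi:S'\to\fc(\fl)$. We must prove that $\chi=0$.

We first apply the Rigidity Theorem, in $\fl^\circ$, to the orthogonal complement of $S'$. Condition (R1) follows by projection from Proposition \ref{prop:bounds}(a), applied to $S$. Since $\fc(\fl^\circ)=\{0\}$, condition (R2) concerns only the subalgebras $\fq':=\fq\cap\fl^\circ$, where $\fq$ is a minimal parabolic subalgebra of $\fl$. Suppose that $\dim S'_{\fq'}=\dim\fm$. The trivial spectrum space $S_\fq$ projects onto $S'_{\fq'}$, so it is optimal, and it equals $\fm$ by Section \ref{section:rank0}. Thus $S'_{\fq'}=\fm$, which is (R2) by \eqref{eq:duality}.

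Hence $S'$ is the Lie algebra of a connected subgroup $R$ of $L$, by Theorem \ref{theo:rigidity} and Proposition \ref{prop:standard}(a). After a conjugation, \eqref{eq:S} gives
$$S'=\fm\oplus\{y-\varphi(y)\mid y\in\fg_{-\alpha}\oplus\fg_{-2\alpha}\},$$
where $\alpha$ is the simple root of $\fl$. Section \ref{section:rank0}, applied to the graph of $\chi$ over $\fm$, shows that $\chi(\fm)=\{0\}$.

For a root $\beta$ not proportional to $\alpha$, the space $\fc(\fl)=\Ker\alpha$ acts through $\beta$ on the $L$-module $U_\beta:=\bigoplus_k\fg_{\beta+k\alpha}$. Therefore:
\begin{equation}\label{eq:test}
\text{if $x\in S'$ kills a nonzero vector of $U_\beta$, then $\beta(\chi(x))=0$.}
\end{equation}

\medskip
\noindent\textbf{Case 1. $\dim\fg_\alpha>1$.}
Let $\beta$ be long and not proportional to $\alpha$, and let $I$ be the span of the elements $x$ in \eqref{eq:test}. It is stable under $R(\F)$, so it is an ideal of $S'$. It includes $\fm$ by the Centralizer Lemma. By Lemma \ref{lemma:sl2}(c), the $\fm$-module $\fg_{-\alpha}$ is irreducible and nontrivial, so $[\fm,\fg_{-\alpha}]=\fg_{-\alpha}$. As $\varphi$ commutes with $\ad\fm$, the ideal $I$ contains $y-\varphi(y)$ for all $y\in\fg_{-\alpha}$. Since $[\fg_{-\alpha},\fg_{-\alpha}]=\fg_{-2\alpha}$, these elements and $\fm$ generate $S'$. Thus $I=S'$ and $\beta\circ\chi=0$. The long roots span $\fa^*$, and those proportional to $\alpha$ vanish on $\fc(\fl)$. Hence $\chi=0$.

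\medskip
\noindent\textbf{Case 2. $\dim\fg_\alpha=1$.}
Here $S'=\fm\oplus\F x$ for some $x$ in $\fg_{-\alpha}\oplus\F\alpha^\vee\oplus\fg_\alpha\simeq\fsl_2(\F)$. If a root $\beta$ is orthogonal to $\alpha$, then $U_\beta$ has the $\fsl_2$-weight zero, so $x$ is singular on it and $\beta(\chi(x))=0$.

In an irreducible root system that is not of type $A$, the roots orthogonal to a given root span its orthogonal hyperplane. This is immediate in types $B$, $C$, $BC$, $D_r$ with $r\geq4$, and $G_2$, and the other types were listed above. So $\chi=0$ unless $\Phi$ has type $A_r$ with $r\geq2$. In that case all the root spaces are lines, and $\fm$ annihilates them by Lemma \ref{lemma:anisotropic}. They generate the simple algebra $\fg$, so $\fm=\{0\}$ and $\fg\simeq\fsl_{r+1}(\F)$, which was excluded.

\medskip
This completes the proof of Theorem \ref{theo:adjoint}.

\section{Optimal spaces of split elements}\label{section:split}

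We finish with Theorem \ref{theo:split}, treating (a) and (b) together.

\subsection{The greatest possible dimension}

Let $P$ be a linear subspace of split elements (with $\F$ not quadratically closed), or of diagonalisable elements. Then $P\cap(\fm\oplus\fn)=\{0\}$ for some $\fp$. This is Proposition \ref{prop:bounds}(b) in the first case. In the second case it holds for every $\fp$, since the split elements of $\fm\oplus\fn$ are nilpotent. So $\dim P\leq\sigma(\fg)$. The spaces listed in the theorem have dimension $\sigma(\fg)$ and consist of elements of the required kind.

\subsection{The optimal spaces}

Assume that $\dim P=\sigma(\fg)$, so that (R1) holds. For every parabolic subalgebra $\fq$, the space $P_\fq+\fc(\fl)$ again consists of split (respectively, diagonalisable) elements, and so has dimension at most $\sigma(\fl)$. This gives (R2). By the Rigidity Theorem, $P=\fl^{-\theta}\oplus\fu$. In the diagonalisable case, $\fu=\{0\}$.

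The space $\fl^{-\theta}$ contains no nonzero nilpotent element $e$. This is obvious in the diagonalisable case. In the split case, the argument of Lemma \ref{lemma:sl2}(a), applied to the grading by $\theta$, gives an $\fsl_2$-triple $(e,h,f)$ with $f\in\fl^{-\theta}$. Then $\ad(e+cf)$ has the eigenvalue $2\sqrt c$, so $e+cf$ is not split when $c$ is not a square.

The nilpotent part of an element of $\fl^{-\theta}$ lies in $\fl^{-\theta}$. So all the elements of $\fl^{-\theta}$ are diagonalisable.

Next, let $y\in\fl^\theta$ be diagonalisable. The operator $\ad y$ is diagonalisable on $\fl^{-\theta}$, and an eigenvector for a nonzero eigenvalue would be nilpotent. So $y$ centralizes $\fl^{-\theta}$, which includes $\fa$. Thus $y\in\fl^\theta\cap\fg_0=\fm$, and $y=0$. By Proposition \ref{prop:standard}(a), $\theta$ is a Cartan involution, and we have seen that it is hyperbolic. This proves (a) and (b).

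\subsection{The condition on the field}

Let $\theta$ be a hyperbolic Cartan involution in positive rank, let $\alpha$ be a root and let $y\in\fg_{-\alpha}\smallsetminus\{0\}$. The vector $[y,\theta y]$ has weight $0$ and is negated by $\theta$, so it lies in $\fa$. By Lemma \ref{lemma:sl2} it is a nonzero multiple of $\alpha^\vee$. Hence $y$, $\alpha^\vee$ and $\theta y$ span a copy of $\fsl_2(\F)$.

In this copy, the matrix $s\alpha^\vee+t(y-\theta y)$ has eigenvalues $\pm\sqrt{s^2+ct^2}$ for some fixed $c\in\F^\times$. It is diagonalisable, so $s^2+ct^2$ is a nonzero square whenever $(s,t)\neq(0,0)$. Thus $c$ is a square, every sum of two squares is a square, and $-1$ is not a square. Therefore $\F$ is Pythagorean and formally real, which proves (c).

\end{document}
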